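\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newcommand{\hL}{\hat{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Minimax Principle for the Effective Potential\\
in Nonequilibrium Statistical Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eyink's action principle represents the effective potential of a Markov
dynamics as a stationary value of a functional of independent left and right
trial states. Its Rayleigh-Ritz approximations carry no error bound and need
not be convex. For dissipative diffusions on $\R^d$ with polynomial drift and
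additive noise, we replace stationarity by a minimax and a maximin over
realizable moment sequences. This gives convex upper and lower bounds on the
effective potential at every order $N$. Detailed balance is not assumed, and the
noise may be degenerate, provided the process is hypoelliptic and irreducible.

We prove that the gap between the bounds is $O(\exp(-cN^\gamma))$ for some
$\gamma>0$. For nondegenerate noise, drift of degree $m$ and a Lyapunov
polynomial of degree $r$, we obtain $\gamma=2(r-1)/(m+r-1)$. Convergence is
thus exponential when the leading nonlinearity is dissipative, while
$\gamma=2/3$ for the energy-conserving quadratic nonlinearities of
hydrodynamics. The exponent $2/3$ is optimal. In a three-mode model, the moment
equations of order $N$ have positive solutions for every eigenvalue within
$\exp(-CN^{2/3})$ of the true one.
\end{abstract}

\section{Introduction}

In quantum mechanics a Rayleigh-Ritz calculation can be trusted for two
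reasons. Every trial state gives a bound on the ground-state energy, and the
bound converges as the trial space grows. Both facts rest on the
self-adjointness of the Hamiltonian, a property which the Liouville operator
$\hL$ of a driven, dissipative system does not have.

Eyink \cite{Eyi} showed how much of the method survives. He characterized the
{\em effective potential} $V(z)$, the large-deviation cost for the time average
of an observable $Z$ to equal $z$, as a constrained stationary value of
$-\langle\Psi^L,\hL\Psi^R\rangle$ over two independent trial states. A
finite ansatz for these states turns a moment closure into an approximation
of $V$, and the scheme was tested numerically in \cite{AE}. A stationary value,
however, is neither an upper nor a lower bound, and the approximate potential
may fail to be convex or nonnegative. Such failures can be used to reject
closures \cite{EA}, and closures with an entropy are known to be convex near
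the mean \cite{Eyi2}. These tests do not estimate the error.

Rigorous bounds have come from other directions. A modified drift gives an
upper bound on $V$ \cite{CT}, and computer-assisted proofs give enclosures for
particular models \cite{BBBE}. Semidefinite programming bounds stationary
averages of polynomial diffusions \cite{FGHC,KOSB} and principal eigenvalues of
reversible diffusions in bounded domains \cite{CBFG,Bra}. The closest work to
ours is that of Chhatoi and Steidl \cite{CS}. For reversible Langevin dynamics
on $\R^d$, they construct a sum-of-squares hierarchy which decreases to the
Legendre transform of $V$. Their starting point is the self-adjoint Rayleigh
quotient, and we know of no rate of convergence for their hierarchy. For
diffusions, rates have been proved in exit problems on compact sets, where they
are polynomial \cite{STL} or, on the ball, faster than any power \cite{ST}.

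Our purpose is to supply bounds and rates for the non-Hermitian problem on all
of $\R^d$. We keep Eyink's two trial states and his linear ansatz for the left
one. For the right state we make no ansatz, but take the worst case over all
{\em realizable} moment sequences with prescribed tails. Theorem 1 shows that
the resulting convex bounds converge at a stretched-exponential rate. It covers
Galerkin truncations of the Navier-Stokes equations forced in a few modes, and
in the setting of \cite{CS} it gives exponential convergence from both sides.
Theorem 2 shows that our exponent for quadratic dynamics cannot be improved by
any method that uses only the moment equations, positivity and tail bounds.

Two ingredients are classical. The minimax is modelled on the
Collatz-Wielandt and Donsker-Varadhan formulas \cite{DV}, with points of the
state space replaced by moment sequences. Bracketing an eigenvalue by moment
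positivity goes back to Handy and Bessis \cite{HB}, and Handy has combined it
with bounds of Barta type \cite{Han}. Our rate comes from a different
observation. A realizable moment sequence need not belong to any measure, but
its truncated characteristic function stays bounded on a large ball. It is
therefore enough to know how fast the Fourier transform of the left ground
state decays.

\section{The Variational Method for Realizable Moments}

We consider the diffusion $dX=K(X)\,dt+\sigma\,dW$ in $\R^d$, where $K$ is a
polynomial of degree $m\geq1$ and $\sigma$ is a constant matrix. Put
$D=\sigma\sigma^\top$ and let $Z$ be a vector of polynomial observables. As in
\cite{Eyi}, $\hL$ is the forward operator and $\hL_h=\hL+h\cdot Z$, so that
\begin{equation}
\hL_h^\dagger=\tfrac12 D:\nabla\nabla+K\cdot\nabla+h\cdot Z .
\end{equation}
The field $h$ ranges over a compact convex set $\cF$ containing $0$. The letters
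$C,c$ denote positive constants which may change from line to line. They do not
depend on the order $N$ nor, except in Section 3.ii, on $h\in\cF$.

\medskip
\noindent{\em (i) Ground States}

We make three assumptions.
\begin{itemize}
\item[(A1)] The columns of $\sigma$, together with their iterated Lie brackets
with one another and with $K$, span $\R^d$ at every point.
\item[(A2)] From every initial point, $X(t)$ lies in any given nonempty open set
with positive probability, for every $t>0$.
\item[(A3)] There are a polynomial $\theta(x)\geq|x|^r$, with $r\geq2$, and
positive constants $a_1<a_2$, $C_0$, $c_0$ such that
$\hL_h^\dagger e^{a\theta}\leq(C_0-c_0\theta)e^{a\theta}$
for all $a\in[a_1,a_2]$ and all $h$ in a neighborhood of $\cF$.
\end{itemize}
Condition (A3) at $h=0$ excludes explosion. The first two conditions are
automatic if $D$ is invertible. Romito \cite{Rom} has verified them for Galerkin
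truncations of the three-dimensional Navier-Stokes equations with degenerate
forcing. For the third, note that
\begin{equation}
e^{-a\theta}\hL_h^\dagger e^{a\theta}
=a\hL^\dagger\theta+\tfrac12a^2\,\nabla\theta\cdot D\nabla\theta+h\cdot Z .
\label{pot}
\end{equation}
Suppose that $x\cdot K(x)\leq C-c|x|^r$ with $r$ even. For $\theta=|x|^r$ and
$a_2$ small, the right side is at most $C-c|x|^{2r-2}+h\cdot Z$. So (A3) holds
for every $\cF$ if $\deg Z<2r-2$, and for small $\cF$ if $\deg Z=2r-2$.
Hydrodynamic models, with linear damping and an energy-conserving quadratic
term, have $m=r=2$. The gradient systems of \cite{CS} have $r=m+1$ and
$\deg Z<2r-2$.

Let $\cX$ be the space of continuous $f$ such that $e^{-a_2\theta}f$ vanishes at
infinity, with $\|f\|_\cX=\sup e^{-a_2\theta}|f|$. Define
\[
Q_tf(x)=\E_x\Big[f(X(t))\exp\int_0^t h\cdot Z(X(s))\,ds\Big].
\]
The following Perron-Frobenius statement is of a known type \cite{Wu,FS}. We
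include a proof because we need it under exactly these hypotheses.

\begin{Prop}
For each $h\in\cF$ there are a real $\lambda=\lambda(h)$, a smooth function
$\Omega^L>0$ in $\cX$ and a positive measure $\Omega^R\in\cX^*$, with
$\langle\Omega^L,\Omega^R\rangle=1$, such that
$Q_t\Omega^L=e^{\lambda t}\Omega^L$, $Q_t^*\Omega^R=e^{\lambda t}\Omega^R$ and
\begin{equation}
\|e^{-\lambda t}Q_tf-\langle f,\Omega^R\rangle\Omega^L\|_\cX
\leq C_he^{-c_ht}\|f\|_\cX . \label{gap}
\end{equation}
Moreover $\hL_h^\dagger\Omega^L=\lambda\Omega^L$, and
$\langle(\hL_h^\dagger-\lambda)f,\Omega^R\rangle=0$ for all smooth $f$ with
$f,\hL_h^\dagger f\in\cX$.
\end{Prop}

\noindent{\em Proof}: If $a(s)\in[a_1,a_2]$ and $\dot a\leq c_0$, then (A3) makes
$\exp[a(s)\theta(X(s))+\int_0^s h\cdot Z-C_0s]$ a positive supermartingale. Hence
\begin{equation}
Q_te^{a'\theta}\leq e^{C_0t}e^{a\theta}\qquad\text{for }
a_1\leq a\leq a'\leq\min(a_2,a+c_0t). \label{hyper}
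\end{equation}
The same bound for $(1+\epsilon)h$ shows that the exponential weights in $Q_t$
are uniformly integrable, locally in $(t,x)$. Thus $Q_tf(x)$ is jointly
continuous for $f\in C_c^\infty$. It is a distributional solution of
$\partial_tg=\hL_h^\dagger g$, by the Feynman-Kac formula with $h\cdot Z$
truncated from above, followed by dominated convergence. Both facts extend to
$f\in\cX$ by density and Eq.~(\ref{hyper}).

By (A1) and H\"ormander's theorem \cite{Hor}, such solutions are smooth for $t>0$.
The closed graph theorem then shows that a locally bounded family of solutions
has locally bounded gradients. Together with the gain of decay in
Eq.~(\ref{hyper}), this makes $Q_1$ compact on $\cX$.

By (A2), $Q_1f>0$ everywhere if $0\leq f\not\equiv0$. For $f$ of compact support
this gives $Q_1f\geq cf$, so the spectral radius $e^\lambda$ is positive. The
Krein-Rutman theorem provides nonnegative eigenvectors $\Omega^L$ and $\Omega^R$
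for $e^\lambda$. By (A2), $\Omega^L>0$ and $\Omega^R$ has full support.

If $f$ is an eigenfunction whose eigenvalue has modulus $e^\lambda$, then
$e^\lambda|f|\leq Q_1|f|$. Pairing with $\Omega^R$ forces equality, so $f$ has
constant phase and the eigenvalue is $e^\lambda$. Applying this to
$f-\langle f,\Omega^R\rangle\Omega^L$ shows that $f$ is a multiple of $\Omega^L$.
Pairing with $\Omega^R$ also excludes a solution of $(Q_1-e^\lambda)f=\Omega^L$.
So $e^\lambda$ is algebraically simple, and the rest of the spectrum lies in a
smaller disc. Since $Q_t$ commutes with $Q_1$, the eigenvalue relations and
Eq.~(\ref{gap}) follow.

Finally, let $f$ be smooth with $f,\hL_h^\dagger f\in\cX$. Apply It\^o's formula up
to the exit from a large ball. The exit term tends to zero by the supermartingale
property, because $e^{-a_2\theta}f\to0$. Therefore
\begin{equation}
e^{-\lambda t}Q_tf-f=\int_0^te^{-\lambda s}Q_s(\hL_h^\dagger-\lambda)f\,ds,
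\label{dynkin}
\end{equation}
and pairing with $\Omega^R$ gives the last claim. $\;\Box$

\medskip
At $h=0$ we have $\lambda=0$, and $\Omega^R$ is proportional to the stationary
distribution $P_s$. By Eq.~(\ref{gap}) with $f=1$,
\[
\lambda(h)=\lim_{T\to\infty}\frac1T\log\E_{P_s}\exp\int_0^Th\cdot Z(X(t))\,dt .
\]
For $h\notin\cF$ we define $\lambda(h)$ by the upper limit. The effective
potential, in the Donsker-Varadhan form which \cite{Eyi} identifies with its
constrained stationary value, is
\begin{equation}
V(z)=\sup_h\,[\,h\cdot z-\lambda(h)\,].
\end{equation}
Let $\cZ$ be the set of $z$ for which the supremum is attained in $\cF$. It
contains the stationary mean $\bar z$, since $\lambda(h)\geq h\cdot\bar z$ by
Jensen's inequality. If (A3) holds for all balls $\cF$, any compact subset of the
interior of $\{V<\infty\}$ lies in $\cZ$ for a large enough ball, because the
subgradients of $V$ are bounded there.

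\medskip
\noindent{\em (ii) Realizable Trial States}

Put $a=(a_1+a_2)/2$ and $\delta=(a_2-a_1)/2$. We use left trial states
$\Psi^L=e^{a\theta}p$ with $p$ a polynomial. The operator acting on $p$ is
\begin{equation}
A=e^{-a\theta}\circ\hL_h^\dagger\circ e^{a\theta}
=\tfrac12D:\nabla\nabla+b\cdot\nabla+v,
\end{equation}
where $b=K+aD\nabla\theta$ and $v$ is the polynomial in Eq.~(\ref{pot}). Fix an
integer $J\geq1$ which bounds the degrees of $b$ and $v$ for all $h$. The ground
states of $A$ are the function $u\propto e^{-a\theta}\Omega^L$, normalized by
$\max u=1$, and the probability measure $\mu\propto e^{a\theta}\Omega^R$. By
Proposition 1,
\begin{equation}
Au=\lambda u,\qquad \mu(Ap)=\lambda\,\mu(p)\quad\text{for all polynomials }p.
\label{eig}
\end{equation}

Their tails are known in advance. Let $t_0=2\delta/c_0$, let $\lambda_0$ be a
lower bound for $\lambda$ on $\cF$, and set $M=e^{(C_0-\lambda_0)t_0}$.
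Eq.~(\ref{hyper}) gives $\lambda\leq C_0$ and
$e^{-\lambda t_0}Q_{t_0}e^{a_2\theta}\leq Me^{a_1\theta}$. Applied to the two
eigenvectors, this shows that $u$ is indeed bounded and that
\begin{equation}
u\leq Me^{-\delta\theta},\qquad \mu(e^{\delta\theta})\leq M. \label{tails}
\end{equation}
The constant is explicit, since $\lambda(h)\geq h\cdot\bar z$, while
Eq.~(\ref{hyper}) at $h=0$ and Jensen's inequality give
$P_s(e^{a_2\theta})\leq e^{C_0a_2/c_0}$. Now fix any
$B\geq2(3M)^{r/2}/(e\delta r)$. Since
$|x|^{2k}\leq(2k/e\delta r)^{2k/r}e^{\delta\theta}$, we have
\begin{equation}
3\,\mu(|x|^{2k})\leq(Bk)^{2k/r},\qquad k\geq1. \label{mom}
\end{equation}
The factor $3$ is needed only in Section 3.ii.

A right trial state enters only through the numbers
$\ell(p)=\langle e^{a\theta}p,\Psi^R\rangle$. Let $\cP_n$ be the real polynomials
of degree at most $n$. We call a linear functional $\ell$ on $\cP_{2N}$
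{\em realizable}, and write $\ell\in\cR_N$, if
\begin{equation}
\ell(1)=1,\quad \ell(p^2)\geq0\ \ (p\in\cP_N),\quad
\ell(|x|^{2k})\leq(Bk)^{2k/r}\ \ (1\leq k\leq N).
\end{equation}
It need not come from a measure. For unit vectors $e_1,\dots,e_j$ we nevertheless
have
\begin{equation}
\big|\ell\big((e_1\cdot x)\cdots(e_j\cdot x)\big)\big|\leq(Bj)^{j/r},
\qquad1\leq j\leq2N. \label{prod}
\end{equation}
Indeed, $|x|^2-(e_i\cdot x)^2$ is a sum of squares, and by telescoping so is
$|x|^{2k}-\prod_{i\leq k}(e_i\cdot x)^2$. Split the product in
Eq.~(\ref{prod}) into $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ factors and use
the Cauchy-Schwarz inequality. In particular, $\cR_N$ is compact.

The admissible left states are those with positive overlap,
\[
\cL_N=\{p\in\cP_{2N-J}:\ \ell(p)>0\text{ for all }\ell\in\cR_N\}.
\]
We always take $2N\geq J$, so that $1\in\cL_N$. The Rayleigh quotient
$\langle\Psi^L,\hL_h\Psi^R\rangle/\langle\Psi^L,\Psi^R\rangle$ equals
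$\ell(Ap)/\ell(p)$, and in place of its stationary value we define
\begin{equation}
\lambda_N^+(h)=\inf_{p\in\cL_N}\max_{\ell\in\cR_N}\frac{\ell(Ap)}{\ell(p)},\qquad
\lambda_N^-(h)=\sup_{p\in\cL_N}\min_{\ell\in\cR_N}\frac{\ell(Ap)}{\ell(p)}.
\label{minimax}
\end{equation}

Both numbers are computable. Let $\cC_N$ be the cone generated by the squares of
elements of $\cP_N$ and by the polynomials $(Bk)^{2k/r}-|x|^{2k}$, $1\leq k\leq N$.
A narrow Gaussian satisfies the inequalities defining $\cR_N$ strictly. By
semidefinite duality, $\cC_N$ therefore consists exactly of the $f\in\cP_{2N}$
with $\ell(f)\geq0$ on $\cR_N$. So $\lambda_N^+$ is the infimum of the $\lambda'$
for which some $p\in\cP_{2N-J}$ satisfies
\begin{equation}
p-1\in\cC_N,\qquad(\lambda'-A)p\in\cC_N. \label{sdp}
\end{equation}
This is a semidefinite feasibility problem, monotone in $\lambda'$, so bisection
applies. For $\lambda_N^-$ one takes the supremum, with $(A-\lambda')p$ in the
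second condition.

\section{Minimax Variation and Effective Potential}

\noindent{\em (i) Rayleigh-Ritz Bounds on the Effective Potential}

From Eq.~(\ref{minimax}) we form the two approximate potentials
\[
V_N^-(z)=\max\Big\{0,\ \sup_{h\in\cF}[h\cdot z-\lambda_N^+(h)]\Big\},\qquad
V_N^+(z)=\sup_{h\in\cF}[h\cdot z-\lambda_N^-(h)].
\]

\begin{Th}
Assume (A1)--(A3). The intervals $[\lambda_N^-(h),\lambda_N^+(h)]$ are nested and
contain $\lambda(h)$. The functions $V_N^\pm$ are convex, with
$0\leq V_N^-\leq V$ everywhere and $V\leq V_N^+$ on $\cZ$. There is a $\gamma>0$
such that
\begin{equation}
\sup_z\,(V_N^+-V_N^-)\ \leq\ \sup_{h\in\cF}\,(\lambda_N^+-\lambda_N^-)\ \leq\
C\exp(-cN^\gamma). \label{rate}
\end{equation}
If $D$ is invertible and $\deg\theta=r$, one may take
\begin{equation}
\gamma=\frac{2(r-1)}{m+r-1}. \label{gamma}
\end{equation}
\end{Th}

The proof uses the following regularity result, which is established in the
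Appendix.

\begin{Prop}
The ground states $u$, for $h\in\cF$, form a bounded subset of Schwartz space.
There is a $\beta>0$ such that $\|\partial^\alpha u\|_2\leq(Cn)^{n/\beta}$
whenever $|\alpha|=n\geq1$. If $D$ is invertible and $\deg\theta=r$, then
$r\leq m+1$ and one may take $\beta=2r/(m+r-1)$.
\end{Prop}

\noindent{\em Proof of Theorem 1}: By Eq.~(\ref{mom}), $\mu\in\cR_N$. By
Eq.~(\ref{eig}), the quotient at $\ell=\mu$ equals $\lambda(h)$ for every
$p\in\cL_N$. Hence $\lambda_N^-\leq\lambda\leq\lambda_N^+$. Elements of
$\cR_{N+1}$ restrict to elements of $\cR_N$, so $\cL_N\subset\cL_{N+1}$ and the
intervals are nested. The statements about $V_N^\pm$, including the first
inequality in Eq.~(\ref{rate}), follow from the definitions.

The choice $p=1$ bounds the gap uniformly in $h$ at each fixed $N$, so we may
assume that $N$ is large. It is enough to find one $p\in\cP_{2N-J}$ such that
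\begin{equation}
|\ell((A-\lambda)p)|\leq Ce^{-cN^\gamma}\quad\text{and}\quad\ell(p)\geq c
\qquad\text{for all }\ell\in\cR_N. \label{goal}
\end{equation}

We first study plane waves $\phi_\xi(x)=e^{i\xi\cdot x}$. Let $n$ be the largest
odd integer not exceeding $2N-J$, and let $\cT$ take a function to its Taylor
polynomial of degree $n$ at the origin. Put
\[
S=(2BN)^{1/r},\qquad\Lambda=\frac{N}{e^2S},
\]
so that $\Lambda$ is a constant times $N^{1-1/r}$. Since $j!\geq(j/e)^j$,
\begin{equation}
(\Lambda S)^j/j!\leq e^{-N}\qquad\text{for }j\geq N. \label{small}
\end{equation}
Let $E_k$ be the Taylor polynomial of degree $k$ of the exponential. For real
$\varphi$, the polynomial
\[
1+\frac{s^{n+1}}{(n+1)!}-{\rm Re}\big[e^{i\varphi}E_n(is)\big]
\]
is nonnegative on $\R$, by Taylor's theorem. Being a polynomial in one variable,
it is a sum of squares, and its degree is $n+1\leq2N$. Substitute $s=\xi\cdot x$
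and apply $\ell$, extended complex-linearly. As $\varphi$ is arbitrary,
Eqs.~(\ref{prod}) and (\ref{small}) give
\begin{equation}
|\ell(\cT\phi_\xi)|\leq2\qquad\text{for }|\xi|\leq\Lambda,\ \ell\in\cR_N.
\label{char}
\end{equation}

On these waves $\cT$ nearly commutes with $A$. The operator $A$ is a finite sum,
with bounded coefficients, of terms $G=x^\alpha\partial^{\alpha'}$ with
$|\alpha|\leq J$ and $|\alpha'|\leq2$. For each of them,
\[
[G,\cT]\phi_\xi=x^\alpha(i\xi)^{\alpha'}
\big[E_{n-|\alpha'|}(i\xi\cdot x)-E_{n-|\alpha|}(i\xi\cdot x)\big].
\]
The last bracket has at most $J+2$ terms $\pm(i\xi\cdot x)^j/j!$, all with
$N\leq j\leq n$ when $N$ is large. The total degree is at most $n+J\leq2N$. So
Eqs.~(\ref{prod}) and (\ref{small}) give
\begin{equation}
|\ell([A,\cT]\phi_\xi)|\leq CS^J\Lambda^2e^{-N}\qquad\text{for }|\xi|\leq\Lambda.
\label{comm}
\end{equation}

We now construct $p$. Write $f=\int\hat f(\xi)\phi_\xi\,d\xi$. Let $\zeta$ be a
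smooth even cutoff with values in $[0,1]$, supported in $|\xi|\leq1$ and equal to
one on $|\xi|\leq1/2$. Define
\[
\tilde u=\int\zeta(\xi/\Lambda)\,\hat u(\xi)\,\phi_\xi\,d\xi,\qquad p=\cT\tilde u .
\]
By Proposition 2 and Plancherel's theorem,
$\|u-\tilde u\|_2\leq(Cj^{1/\beta}/\Lambda)^j$ for all $j\geq1$. Taking $j$ to be
a small multiple of $\Lambda^\beta$ gives
$\|u-\tilde u\|_2\leq Ce^{-c\Lambda^\beta}$. The functions $u-\tilde u$ are also
bounded in Schwartz space. For $H=1+|x|^2-\Delta$ we have
$\|H^jg\|_2^2\leq\|g\|_2\|H^{2j}g\|_2$, and the norms $\|H^jg\|_2$ generate the
Schwartz topology. Hence each Schwartz seminorm of $u-\tilde u$ is
$O(e^{-c\Lambda^\beta})$. The residual
\[
f=(A-\lambda)\tilde u=-(A-\lambda)(u-\tilde u)
\]
therefore has $\|\hat f\|_1\leq Ce^{-c\Lambda^\beta}$. Because $A$ has polynomial
coefficients, it acts as a differential operator in $\xi$, so $\hat f$ is
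supported in $|\xi|\leq\Lambda$. Since $(A-\lambda)p=\cT f+[A,\cT]\tilde u$,
Eqs.~(\ref{char}) and (\ref{comm}) yield
\[
|\ell((A-\lambda)p)|\leq2\|\hat f\|_1+CS^J\Lambda^2e^{-N}\|\hat u\|_1 .
\]
This is the first half of Eq.~(\ref{goal}), with $\gamma=\min\{1,\beta(1-1/r)\}$.
In the nondegenerate case it is the exponent in Eq.~(\ref{gamma}).

It remains to bound the overlap. If the second half of Eq.~(\ref{goal}) failed,
there would be a sequence $N\to\infty$, with $h_N\in\cF$ and $\ell_N\in\cR_N$,
along which $\limsup\ell_N(p_N)\leq0$. Bounded sets in Schwartz space are
precompact, so on a subsequence the ground states converge to some
$u_\infty\geq0$ with $\max u_\infty=1$. The eigenvalue relation for $Q_1$ gives
\[
e^{a\theta(x)}u(x)\geq e^{-C_0}\,
\E_x\Big[u(X(1))\exp\Big(-C\int_0^1|Z(X(s))|\,ds\Big)\Big].
\]
This inequality passes to the limit, so $u_\infty>0$ everywhere by (A2).

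By Eq.~(\ref{prod}) we may also assume that all moments of $\ell_N$ converge. The
limit $\ell_\infty$ is nonnegative on squares and satisfies Carleman's condition
$\sum_k\ell_\infty(x_i^{2k})^{-1/2k}=\infty$ for each $i$. By Nussbaum's theorem
\cite{Nus}, these two properties imply that $\ell_\infty$ is given by a measure
$\pi$, here a probability measure.\footnote{Compactness arguments of this kind are
the usual route to convergence without a rate. See \cite{ZK} for the quantum
bootstrap.} The series $\sum_j|\xi|^j(Bj)^{j/r}/j!$ converges, so
$\ell_N(\cT\phi_\xi)\to\pi(\phi_\xi)$ for each $\xi$. Dominated convergence, with
Eq.~(\ref{char}), now gives $\ell_N(p_N)\to\pi(u_\infty)>0$. This is a
contradiction. $\;\Box$

\medskip
Accuracy $\epsilon$ for $\lambda(h)$ is thus reached with matrices in
Eq.~(\ref{sdp}) of order $\binom{N+d}{d}=O((\log1/\epsilon)^{d/\gamma})$.

The theorem also gives an error bound for the original scheme of \cite{Eyi}. Take
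the moment functions $e^{a\theta}p$, $p\in\cP_{2N-J}$, and {\em any} ansatz for
$\Psi^R$. Stationarity in the left parameters reads
\begin{equation}
\ell(Ap)=\lambda_*(h)\,\ell(p)\qquad\text{for all }p\in\cP_{2N-J}. \label{closure}
\end{equation}
If the normalized solution $\ell$ lies in $\cR_N$, then inserting it in
Eq.~(\ref{minimax}) gives $\lambda_N^-\leq\lambda_*\leq\lambda_N^+$. Hence
$|\lambda_*(h)-\lambda(h)|\leq C\exp(-cN^\gamma)$ for every such closure.

\medskip
\noindent{\em (ii) Optimality of the Rate for Quadratic Dynamics}

For $r=m+1$, Eq.~(\ref{gamma}) gives exponential convergence. For $m=r=2$ it gives
only $\gamma=2/3$. To show that this loss is real, we consider
\begin{equation}
K(x)=\big((x_2-1)x_1,\ -x_1^2-x_2,\ -x_3\big),\qquad\sigma=I,\qquad
Z=-(x_2-x_3)^2. \label{model}
\end{equation}
The nonlinearity conserves energy, and $x\cdot K=-|x|^2$. With $\theta=|x|^2$ the
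right side of Eq.~(\ref{pot}) is $-2a(1-a)|x|^2+3a+hZ$. So (A1)--(A3) hold for any
$0<a_1<a_2<1$ and any interval $\cF=[0,h]$.

\begin{Th}
Fix $h>0$ in the model (\ref{model}). There is a $C$ with the following property.
For all large $N$ and every real $\lambda'$ with
$|\lambda'-\lambda(h)|\leq\exp(-CN^{2/3})$, there is a probability measure $\mu'$
with $\mu/3\leq\mu'\leq3\mu$ and
\[
\mu'(Ap)=\lambda'\mu'(p)\qquad\text{for all }p\in\cP_{2N}.
\]
Consequently $\lambda_N^+-\lambda$ and $\lambda-\lambda_N^-$ both lie between
$\exp(-CN^{2/3})$ and $\exp(-cN^{2/3})$ for large $N$.
\end{Th}

The mechanism is an instability. The drift preserves the line $x_1=0$, $x_2=x_3$,
on which $Z$ vanishes. At amplitude $R$ this line is unstable at rate $R$, and a
trajectory that leaves it pays a penalty of order $R^2$. The left ground state
therefore has a high ridge of width at most $\sqrt R$, which polynomials of
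degree much less than $R^3$ cannot resolve.

\medskip
\noindent{\em Proof}: We begin with Gaussian bounds. By ellipticity, $\Omega^R$
has a smooth positive density. We claim that for some $\kappa\geq1$ and every
$\epsilon>0$,
\begin{equation}
\Omega^L,\ \Omega^R\geq ce^{-\kappa|x|^2},\qquad
\Omega^L\leq C_\epsilon e^{\epsilon|x|^2}. \label{gauss}
\end{equation}
The upper bound follows from Eq.~(\ref{hyper}), since $a_1$ may be taken
arbitrarily small. For the lower bounds, put $g_\kappa=e^{-\kappa|x|^2}$. Then
\begin{align*}
\hL_h^\dagger g_\kappa&=[\,2\kappa(\kappa+1)|x|^2-3\kappa+hZ\,]\,g_\kappa,\\
\hL_hg_\kappa&=[\,2\kappa(\kappa-1)|x|^2-3\kappa+3-x_2+hZ\,]\,g_\kappa .
\end{align*}
Take $\kappa$ large and $f=g_\kappa-\eta g_{-1/2}$ with $\eta>0$. Then
$(\hL_h^\dagger-\lambda)f>0$ outside a ball independent of $\eta$, so
$f/\Omega^L$ has no positive local maximum there. As $f<0$ near infinity,
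$f/\Omega^L$ is at most the maximum of $g_\kappa/\Omega^L$ on the ball. Now let
$\eta\to0$. For $\Omega^R$ use $\hL_h$ and $g_\kappa-\eta g_{1/2}$ in the same way.

Next we establish the ridge. We claim that there is a $c_1>0$ such that, for large
$R$ and $|x_2-R|,|x_3-R|\leq1$,
\begin{align}
\Omega^L(x)&\geq\exp(-CR\log R)&&\text{if }|x_1|\leq1,\label{on}\\
\Omega^L(x)&\leq\exp(x_1^2-c_1R^2)&&\text{if }|x_1|\geq\sqrt R.\label{off}
\end{align}

To prove Eq.~(\ref{on}) we use the logarithmic transformation of stochastic
control. Add the control $F(y)=(1-R-y_2)y_1$ to the first component of the drift,
and let $Y$ be the controlled process started at $x$. Then
$dY_1=-RY_1\,dt+dW_1$, so $Y_1(t)$ is Gaussian with second moment at most
$e^{-2Rt}+1/R$. Solving the linear equations for $Y_2$ and $Y_3$ gives
$\E|Y_j(t)-Re^{-t}|^4\leq C$ for $j=2,3$. With $T=\log R$, it follows that
\[
\E|Z(Y(t))|\leq C,\qquad\E F(Y(t))^2\leq CR^2(e^{-2Rt}+1/R),\qquad
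\E|Y(T)|^2\leq C.
\]
The function $\Theta=\log\Omega^L$ satisfies
\[
(\hL^\dagger+F\partial_1)\Theta=\lambda-hZ-\tfrac12|\nabla\Theta|^2+F\partial_1\Theta
\leq\lambda-hZ+\tfrac12F^2 .
\]
Also $\Theta\geq-C-\kappa|x|^2$ by Eq.~(\ref{gauss}), and
$\sup_{t\leq T}|Y(t)|^2$ is integrable. It\^o's formula, localization and Fatou's
lemma give
\[
\Theta(x)\geq\E\,\Theta(Y(T))-\E\int_0^T\big(\lambda-hZ+\tfrac12F^2\big)(Y(t))\,dt
\geq-CR\log R .
\]

To prove Eq.~(\ref{off}), write the uncontrolled process as
\[
X_1=e^{\Gamma}(x_1+G_1),\qquad X_2=e^{-t}x_2-I+G_2,\qquad X_3=e^{-t}x_3+G_3 .
\]
Here $\Gamma(t)=\int_0^t(X_2-1)\,ds$ and $I(t)=\int_0^te^{s-t}X_1^2\,ds$, while
$G_1(t)=\int_0^te^{-\Gamma}dW_1$ and $G_j(t)=\int_0^te^{s-t}dW_j$ for $j=2,3$.
Let $\tau$ be the smaller of $1/4$ and the first time at which $X_2\leq R/3+1$.
Up to time $\tau$ we have $\Gamma(t)\geq Rt/3$, so the quadratic variation of
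$G_1$ is at most $3/(2R)$. By the exponential martingale inequality, the event
\[
\sup_{t\leq\tau}|G_1|\leq\tfrac12\sqrt R,\qquad
\sup_{t\leq1}|G_j|\leq R/100\quad(j=2,3)
\]
has probability at least $1-Ce^{-cR^2}$.

On this event $\int_0^{1/4}X_1^2\,dt\geq R/4$. If not, then for $t\leq1/4$ we would
have
\[
X_2(t)\geq e^{-1/4}(R-1)-R/4-R/100>R/3+1 .
\]
This would force $\tau=1/4$ and $|X_1(t)|\geq\frac12\sqrt R\,e^{Rt/3}$, so that
the integral would exceed $R/4$ after all. Hence on this event, for
$1/4\leq t\leq1$,
\[
X_3-X_2\geq R/(4e)-2-R/50\geq R/20 .
\]
Since $Z\leq0$, we conclude that $\E_x\exp(2h\int_0^1Z)\leq Ce^{-2c_2R^2}$ for some
$c_2>0$. Apply the Cauchy-Schwarz inequality to
$\Omega^L=e^{-\lambda}Q_1\Omega^L$. Using Eq.~(\ref{gauss}), and Eq.~(\ref{hyper})
at $h=0$, we obtain $\Omega^L(x)\leq C_\epsilon\exp(\epsilon|x|^2-c_2R^2)$ for all
small $\epsilon$. As $|x|^2\leq x_1^2+3R^2$, Eq.~(\ref{off}) follows.

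We now show that polynomials cannot resolve the ridge. For the rest of the proof
$\|\cdot\|$ is the norm of $L^1(\mu)$, and $u$ is rescaled so that $\mu(u)=1$. The
claim is that
\begin{equation}
\|u-p\|\geq\exp(-CN^{2/3})\qquad\text{for all }p\in\cP_{2N}. \label{dist}
\end{equation}
Put $n=N+1$ and $R=C_1n^{1/3}$, with $C_1$ to be chosen. Define nodes $t_j>0$ and
Lagrange weights $w_j$, for $1\leq j\leq n$, by
\[
t_j^2=4R+\frac{j^2}{4\kappa n},\qquad
w_j=\prod_{k\neq j}\frac{t_k^2}{t_k^2-t_j^2}
=\prod_{k\neq j}\frac{k^2}{k^2-j^2}\;\prod_{k\neq j}\Big(1+\frac{16\kappa nR}{k^2}\Big).
\]
The first product on the right has modulus
\[
\frac{2\,(n!)^2}{(n-j)!\,(n+j)!}=2\prod_{i=1}^j\Big(1-\frac{j}{n+i}\Big)
\leq2e^{-j^2/2n}=2e^{8\kappa R-2\kappa t_j^2}.
\]
The second is at most $\exp(4\pi\sqrt{\kappa nR})$, by Euler's product for
$\sinh$. Since $\sqrt{nR}=C_1^{-3/2}R^2$, we can fix $C_1\geq1$ so that for large
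$N$
\begin{equation}
|w_j|\leq\exp\big(\tfrac12c_1R^2-2\kappa t_j^2\big). \label{weights}
\end{equation}
Let $U$ be the cube of half-side one centered at $(0,R,R)$, let
${\bf e}=(1,0,0)$, and set
\[
\Phi(f)=\int_U\Big[f(y)-\sum_{j=1}^nw_j\,
\frac{f(y+t_j{\bf e})+f(y-t_j{\bf e})}2\Big]dy .
\]
For $f\in\cP_{2N}$, the even part of $t\mapsto f(y+t{\bf e})$ has degree at most
$N$ in $t^2$. Lagrange's formula therefore gives $\Phi(f)=0$.

For $f=e^{-a\theta}\Omega^L$, Eqs.~(\ref{on}), (\ref{off}) and (\ref{weights}) show
that the integrand is at least
\[
e^{-a(y_2^2+y_3^2)}\big[e^{-1-CR\log R}-n\,e^{2-c_1R^2/2}\big].
\]
Since $n\leq R^3$, it follows that $\Phi(u)\geq e^{-3R^2}$ for large $N$. On the
other hand, by Eq.~(\ref{gauss}) the density of $\mu$ is at least
$ce^{-3\kappa R^2}$ on $U$ and at least $c\exp(-2\kappa t_j^2-3\kappa R^2)$ on
$U\pm t_j{\bf e}$. With Eq.~(\ref{weights}) this gives
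$|\Phi(f)|\leq e^{CR^2}\|f\|$ for all $f$. Taking $f=u-p$ proves
Eq.~(\ref{dist}).

From this we deduce a lower bound on residuals. Let $p\in\cP_{2N}$ have $\|p\|=1$.
Its Legendre coefficients on $[-1,1]^3$ are $O(N^3)$, so
$|p(x)|\leq CN^6(1+2|x|)^{2N}$ and $\|e^{a\theta}p\|_\cX\leq e^{CN\log N}$. The
operators $f\mapsto e^{-\lambda t}e^{-a\theta}Q_t(e^{a\theta}f)$ are positive and
preserve $\mu$, so they are contractions of $L^1(\mu)$. Eqs.~(\ref{dynkin}) and
(\ref{gap}) at $t=N^2$ then give, for large $N$,
\[
\|p-\mu(p)u\|\leq N^2\|(A-\lambda)p\|+e^{-N}.
\]
If $|\mu(p)|\leq1/2$, the left side is at least $1/2$. Otherwise it is at least
$\frac12\exp(-CN^{2/3})$, by Eq.~(\ref{dist}). After enlarging $C$, we have
\begin{equation}
\|(A-\lambda)p\|\geq3\epsilon_N\|p\|\quad\text{on }\cP_{2N},\qquad
\epsilon_N=\exp(-CN^{2/3}).
\end{equation}

Finally, let $|\lambda'-\lambda|\leq\epsilon_N$. Then
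$\|(A-\lambda')p\|\geq2\epsilon_N\|p\|$. So the linear functional
\[
(A-\lambda')p\ \longmapsto\ (\lambda'-\lambda)\,\mu(p),\qquad p\in\cP_{2N},
\]
is well defined and has norm at most $1/2$. By the Hahn-Banach theorem it is given
by integration against $g\mu$ for some function with $|g|\leq1/2$. Since
$\mu((A-\lambda')p)=-(\lambda'-\lambda)\mu(p)$, the measure $(1+g)\mu$ annihilates
$(A-\lambda')\cP_{2N}$. Its normalization is the required $\mu'$.

By Eq.~(\ref{mom}), $\mu'\in\cR_N$. It solves Eq.~(\ref{closure}) with eigenvalue
$\lambda'$, so $\lambda_N^-\leq\lambda'\leq\lambda_N^+$. Taking
$\lambda'=\lambda\pm\epsilon_N$ gives the lower bounds on the errors, and Theorem 1
gives the upper bounds. $\;\Box$

\medskip
The spurious solutions $\mu'$ are true probability densities, within a factor of
three of the exact one. No stronger positivity condition can exclude them. Nor are
they caused by the weight $e^{a\theta}$: their construction is valid for any
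$0\leq a<a_2$, including ordinary polynomial moments at $a=0$. The obstruction
passes to the potential, since
$V_N^+(z)-V(z)\geq\lambda(h)-\lambda_N^-(h)$ at any subgradient $z$ of $\lambda$ at
$h$.

We close by comparing with \cite{CS} and stating the limits of our results. The
certificates of Chhatoi and Steidl hold pointwise and also supply
importance-sampling drifts, which ours do not. Ours need neither reversibility nor
ellipticity, and they converge from both sides at a proved rate. The constants in
that rate depend on the dimension and on the coefficients, and we have not
estimated this dependence. Optimality has been shown only for $m=r=2$, as a worst
case within that class. Noise-free dynamics and the finite-time effective action,
both treated formally in \cite{Eyi}, are not covered here.

\section{Appendix: Regularity of the Left Ground State}

We prove Proposition 2. Here $\|\cdot\|$ is the $L^2$ norm. Put $A_0=A-v$, which
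does not depend on $h$. A derivative $g=\partial^\alpha u$ satisfies
\begin{equation}
A_0g=f_\alpha\equiv-[\partial^\alpha,b\cdot\nabla]u-\partial^\alpha((v-\lambda)u).
\label{diff}
\end{equation}
Since $D$ is constant, $f_\alpha$ contains derivatives of $u$ of order at most
$|\alpha|$. Since $b$ and $v$ are polynomials, its Leibniz expansion has a bounded
number of terms. Multiplying by $w^2g$, for a smooth weight $w$, and integrating by
parts gives
\begin{equation}
\|w\sigma^\top\nabla g\|^2\leq C\int\big(|\nabla w|^2+|{\rm div}(w^2b)|\big)g^2\,dx
+C\|wg\|\,\|wf_\alpha\|. \label{energy}
\end{equation}

\medskip
\noindent{\em (i) Degenerate Noise}

Local Gevrey regularity for H\"ormander operators is classical \cite{DZ}. We need
to follow its dependence on position, and for this we use Theorem 3.1 of Eckmann
and Hairer \cite{EH}. For $A_0$ it says the following. Suppose that finitely many
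fields $\Upsilon_i$, taken from $b$, the columns of $\sigma$ and their iterated
brackets, satisfy $\sum_i(\Upsilon_i(x)\cdot e)^2\geq c(1+|x|)^{-C}$ for all $x$
and all unit vectors $e$. Then there are $\epsilon,q_0>0$ such that
\begin{equation}
\|f\|_{H^\epsilon}\leq C(1+|y|)^{q_0}\|f\|+\|A_0f\| \label{sub}
\end{equation}
for all $y\in\R^d$ and all smooth $f$ supported in the cube of half-side one about
$y$.

The hypothesis follows from (A1). The module over the polynomials generated by
$b$, the columns of $\sigma$ and their brackets is closed under brackets. It
contains $K=b-aD\nabla\theta$, so it spans $\R^d$ at every point. By Hilbert's
basis theorem finitely many of the generators suffice. For these,
$\det\sum_i\Upsilon_i\Upsilon_i^\top$ is a strictly positive polynomial. Every such
polynomial is at least $c(1+|x|)^{-C}$ \cite[Appendix A.2]{Hor2}. The trace grows
polynomially, so the smallest eigenvalue has a lower bound of the same form.

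Fix $y$ and $n\geq1$. Let $U_s$ be the cube of half-side $s$ about $y$, and put
\[
Y_k(s)=\max_{|\alpha|\leq k}\|\partial^\alpha u\|_{L^2(U_s)}.
\]
Let $1\leq|\alpha|\leq k\leq n$ and $1/2\leq s<s'\leq1$. Write
$P=Cn(1+|y|)/(s'-s)$ with $C$ large. Take a cutoff $\chi$ equal to one on $U_s$,
and a cutoff $w$ supported in $U_{s'}$ and equal to one on the support of $\chi$.
Their derivatives of order $j\leq2$ can be taken $O((s'-s)^{-j})$.

The Leibniz coefficients in Eq.~(\ref{diff}) are at most $n^J$, so
$\|f_\alpha\|_{L^2(U_{s'})}\leq P^JY_k(s')$. Moreover
\[
A_0(\chi g)=\chi f_\alpha+(\sigma^\top\nabla\chi)\cdot(\sigma^\top\nabla g)+gA_0\chi,
\]
and Eq.~(\ref{energy}) controls the middle term. Thus Eq.~(\ref{sub}) gives
$\|\chi g\|_{H^\epsilon}\leq P^{q_1}Y_k(s')$ for a fixed $q_1$. Moving one
derivative across $\chi$ gives $\|\chi g\|_{H^{-1}}\leq PY_{k-1}(s')$. Now use the
interpolation inequality
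\[
\|f\|\leq\eta\|f\|_{H^\epsilon}+\eta^{-1/\epsilon}\|f\|_{H^{-1}}
\]
with $\eta=\frac12P^{-q_1}$. For a fixed $q$ we obtain
\[
Y_k(s)\leq\tfrac12Y_k(s')+P^qY_{k-1}(s').
\]

Iterate this along the radii $s_j=s'-\rho^j(s'-s)$, where $\rho^q=3/4$. The
resulting series is geometric with ratio $2/3$, and $Y_k(s')$ is finite because $u$
is smooth. Hence $Y_k(s)\leq CP^qY_{k-1}(s')$. Applying this $n$ times, with
$s'-s=1/(2n)$, gives
\[
Y_n(1/2)\leq\big(Cn^2(1+|y|)\big)^{qn}\,Y_0(1).
\]
By Eq.~(\ref{tails}), $Y_0(1)\leq Ce^{-c|y|}$. We sum over $y\in\mathbb Z^d$, using
$(1+|y|)^{qn}e^{-c|y|/2}\leq(Cn)^{qn}$, and find
\[
\|(1+|x|)^j\partial^\alpha u\|\leq C_j(Cn)^{3qn},\qquad|\alpha|\leq n,\ j\geq0 .
\]
This proves boundedness in Schwartz space, and the derivative bound with
$\beta=1/(3q)$.

\medskip
\noindent{\em (ii) Nondegenerate Noise}

Let $D$ be invertible and $\deg\theta=r$, and put $\nu=m+r-1$. For $h$ near zero,
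(A3) and Eq.~(\ref{pot}) give
$|\nabla\theta|^2+|Z|\leq C(1+|\hL^\dagger\theta|)$, and $\hL^\dagger\theta$ has
degree at most $\nu$. Hence $2r-2\leq\nu$, that is, $r\leq m+1$. It also follows
that $\deg b\leq m$ and $\deg v\leq\nu$.

Fix $n\geq1$ and define
\[
R=n^{1/r},\qquad\omega=(1+|x|^2/R^2)^{1/2},\qquad
y_k=\max_{|\alpha|=k}\|\omega^{\nu(n-k)}\partial^\alpha u\|\quad(0\leq k\leq n).
\]
We have $\omega^{\nu n}\leq C^n(1+|x|^r/n)^{\nu n/r}\leq C^ne^{\delta|x|^r/2}$, so
$y_0\leq C^n$ by Eq.~(\ref{tails}). We show by induction that
\begin{equation}
y_k\leq\Xi^ky_0,\qquad\Xi=C_2R^{\nu/2}, \label{ind}
\end{equation}
for a constant $C_2\geq1$ independent of $n$. Note that $nR^{m-1}=R^\nu$ and
$n/R=R^{r-1}\leq R^{\nu/2}\leq\Xi$.

Suppose that Eq.~(\ref{ind}) holds up to order $k<n$. Use Eq.~(\ref{energy}) with
$|\alpha|=k$ and $w=\omega^{\nu(n-k-1)}$, which is allowed because $u$ is a
Schwartz function. A fixed polynomial of degree $j$ is bounded by $CR^j\omega^j$,
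and $|\nabla w|\leq(\nu n/R)\,w$. Hence
\[
|\nabla w|^2+|{\rm div}(w^2b)|\leq C\big(n^2/R^2+nR^{m-1}\big)\omega^mw^2
\leq CR^\nu\omega^{2\nu(n-k)}.
\]
In $f_\alpha$, a term with $j$ derivatives on $b$, where $1\leq j\leq\min(k,m)$,
contributes to $\|wf_\alpha\|$ at most
\[
Cn^jR^{m-j}y_{k-j+1}\leq CR^\nu\Big(\frac{n}{R\,\Xi}\Big)^{j-1}\Xi^ky_0
\leq CR^\nu\Xi^ky_0 .
\]
A term with $j$ derivatives on $v-\lambda$, where $0\leq j\leq\min(k,\nu)$,
contributes at most $Cn^jR^{\nu-j}y_{k-j}\leq CR^\nu\Xi^ky_0$. Since $D$ is
invertible, Eq.~(\ref{energy}) gives
\[
y_{k+1}^2\leq CR^\nu\,\Xi^{2k}y_0^2,
\]
with $C$ independent of $C_2$, $k$ and $n$. Choosing $C_2^2\geq C$ closes the
induction. At $k=n$ we obtain $\|\partial^\alpha u\|\leq C^nn^{n\nu/2r}$, which is
the stated bound with $\beta=2r/\nu$. $\;\Box$

\end{document}
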